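\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\gap}{gap}

\title[Mixed mock modular forms and the multiplication table]{Divisibility of mixed mock modular forms and the multiplication table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41, 11F33, 11F37, 11N25}
\keywords{class numbers, Appell--Lerch sums, mixed mock modular forms, lacunarity, multiplication table problem}

\begin{document}
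\begin{abstract}
Serre proved that almost all coefficients of a modular form of integral weight are divisible by any given integer. We extend this to the mixed mock modular forms behind the class number sums $\sum_{t\equiv a\pmod{M}}H(4n-t^2)$, and we find the exact order of magnitude of the number of exceptions. Either it has the shape known for modular forms, or it is the size of Erd\H{o}s's multiplication table. For the Kronecker--Hurwitz sum modulo $m\geq3$, the second case occurs precisely when $m$ has no prime factor larger than $11$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The \emph{Hurwitz class number} $H(n)$ counts the classes of positive definite binary quadratic forms of discriminant $-n$, each weighted by the inverse of the order of its stabilizer in $\mathrm{PSL}_2(\Z)$. One sets $H(0):=-\frac1{12}$ and $H(n):=0$ for $n<0$. The generating function of these numbers is a mock modular form \cite{HZ}. Its products with unary theta functions are \emph{mixed mock modular forms}, and among their coefficients are the sums
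$$
H_{a,M}(n):=\sum_{t\equiv a\pmod{M}}H\left(4n-t^2\right)\qquad(a\in\Z,\ M\in\N).
$$
The oldest result about them is the Kronecker--Hurwitz relation
\begin{equation}\label{eqn:KH}
H_{0,1}(n)=\sum_{d\mid n}\max\left(d,\frac nd\right).
\end{equation}
Brown et al.\ \cite{Brown} proved and conjectured further formulas for small $M$. Bringmann and Kane \cite{BK} settled their conjectures by showing that, for odd primes $M\nmid n$, the number $H_{a,M}(n)$ differs from a coefficient of a modular form by a sum over the divisors of $n$ up to $\sqrt n$. Mertens \cite{Mertens} obtained such decompositions in much greater generality.

This paper is about the arithmetic of these coefficients. For a modular form of integral weight with integer coefficients, a fundamental theorem of Serre \cite{Serre} says that almost all coefficients are divisible by any given $m\in\N$. Indeed, for a positive proportion of the primes $p$, the $n$th coefficient is divisible by $m$ whenever $p\,\|\,n$. If $m$ is an odd prime and the form is not constant modulo $m$, then Bella\"iche and Soundararajan \cite{BS} showed that the number of exceptions up to $X$ is asymptotic to a multiple of $X(\log\log X)^h/(\log X)^{\alpha}$, with $\alpha$ rational. Both results come from Galois representations. These do not control $H_{a,M}(n)$, which depends on the relative sizes of the prime factors of $n$ as well as on their Frobenius classes.

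We show that almost all $H_{a,M}(n)$ are nevertheless divisible by $m$, and that a second order of magnitude enters the count of exceptions. Put
$$
\delta:=1-\frac{1+\log\log2}{\log2}=0.08607\ldots,\qquad \cM(X):=\frac{X}{(\log X)^{\delta}(\log\log X)^{3/2}}.
$$
By Ford's solution \cite{Ford} of a problem of Erd\H{o}s, the $\sqrt X\times\sqrt X$ multiplication table has $\asymp\cM(X)$ distinct entries.

\begin{theorem}\label{thm:class}
Let $a\in\Z$ and $M,m\in\N$ with $m\nmid48$, and set $c(n):=12H_{a,M}(n)$.
\begin{enumerate}
\item For every prime $p$ in a set of positive density, we have
$$
\#\{n\leq X:\ p\,\|\,n,\ m\nmid c(n)\}\asymp_p\cM(X).
$$
\item The number $\cN(X):=\#\{n\leq X: m\nmid c(n)\}$ satisfies either
$$
\cN(X)\asymp\cM(X)\qquad\text{or}\qquad\cN(X)\asymp\frac{X(\log\log X)^h}{(\log X)^{\alpha}}
$$
for some integer $h\geq0$ and some rational number $\alpha$ with $0<\alpha\leq\delta$.
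\end{enumerate}
\end{theorem}

Thus Serre's congruences hold up to an exceptional set whose order of magnitude is the same for all $a$, $M$, and $m$. Both cases in (2) occur already for \eqref{eqn:KH}, and the transition lies between the primes $11$ and $13$.

\begin{theorem}\label{thm:KH}
Let $m\geq3$, let $\ell$ be the largest prime factor of $m$, and suppose that $\ell^{\nu}\,\|\,m$. Then
$$
\#\Big\{n\leq X:\ m\nmid\sum_{t\in\Z}H\left(4n-t^2\right)\Big\}\asymp
\begin{cases}
\dfrac{X}{(\log X)^{\delta}(\log\log X)^{3/2}}&\text{if }\ell\leq11,\\[3ex]
\dfrac{X(\log\log X)^{\nu-1}}{(\log X)^{1/(\ell-1)}}&\text{if }\ell\geq13.
\end{cases}
$$
\end{theorem}

We deduce both theorems from a result about a general class of series. By a \emph{quasimodular form} we mean a finite linear combination of series $(q\frac{d}{dq})^jf$, where $j\geq0$ and $f$ is $E_2$ or a holomorphic modular form of integral weight on some $\Gamma_1(L)$. A \emph{quasipolynomial} is a function $\kappa:\Z^2\to\Z$ which is a polynomial on each residue class modulo some integer. We say that $\sum_{n\geq1}c(n)q^n\in\Z[[q]]$ is of \emph{Appell type with kernel $\kappa$} if
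\begin{equation}\label{eqn:Appell}
c(n)=b(n)+\sum_{\substack{dd'=n\\ 0<d<d'}}\kappa(d,d')
\end{equation}
for all but $O(\sqrt X)$ of the $n\leq X$. Here the $b(n)$ are integers which are the coefficients of a quasimodular form, and $\kappa$ is a quasipolynomial with $\kappa(-u,-v)=-\kappa(u,v)$.

Such series come from expanding Appell--Lerch sums geometrically. For example, Watson \cite{Watson} proved that Ramanujan's mock theta function $f(q)$ satisfies
$$
f(q)\prod_{r\geq1}(1-q^r)=1+4\sum_{r\geq1}\frac{(-1)^rq^{r(3r+1)/2}}{1+q^r}.
$$
After $q\mapsto q^6$, the coefficients are given by \eqref{eqn:Appell} with $b=0$, where $\kappa(u,v)=4(-1)^{u+(v-u-1)/2}$ if $3\mid u$ and $v-u$ is odd, and $\kappa(u,v)=0$ otherwise.

\begin{theorem}\label{thm:main}
Let $\sum_{n\geq1}c(n)q^n$ be of Appell type with kernel $\kappa$, and let $m\in\N$. Then $m\mid c(n)$ for all but $O(X/(\log X)^{\gamma})$ of the $n\leq X$, for some $\gamma>0$. If $\kappa(u,v)\not\equiv\kappa(v,u)\pmod m$ for some $u,v\in\Z$, then statements \textup{(1)} and \textup{(2)} of Theorem \ref{thm:class} hold for $c(n)$.
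\end{theorem}

The two cases arise as follows. Suppose that $p\,\|\,n$ and that $p\equiv-1$ modulo a period of $\kappa$ modulo $m$. Then the factorizations $(pd,d')$ and $(d,pd')$ cancel in \eqref{eqn:Appell}, unless $\sqrt n$ separates $d$ from $pd$. An exceptional $n$ must therefore lack small prime factors of certain kinds, or have a divisor unusually near $\sqrt n$. We compare these two conditions at every scale and show that a mixture of them never beats the better of the two.

The closest earlier use of this structure that we know is by Beckwith, Raum, and Richter \cite{BRR}. They played the divisor sum against Serre's theorem at specially chosen $n$ in order to restrict congruences for $H(n)$, and our lower bounds use a comparison of the same kind. A different phase transition, for multiplication tables with restricted prime factors, was found by Schlitt \cite{Schlitt}. We obtain orders of magnitude and not asymptotic formulas. Our results also say nothing new about the harder problem of counting individual class numbers prime to $m$ (cf.\ \cite{KO}).

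Section \ref{sec:known} collects what we need about class numbers and about divisors. In Section \ref{sec:mod}, we separate the influence of the small and the large prime factors of $n$ on $c(n)$, and we count the integers for which this separation fails. The three theorems are proved in Section \ref{sec:proofs}.

\section{Class number sums, divisors in intervals, and known facts}\label{sec:known}

Let $\epsilon_{a,M}(t)\in\{0,1,2\}$ be the number of signs for which $t\equiv\pm a\pmod M$. We use \cite[Theorem 1.2]{Mertens} in the form of \cite[Corollary 3.3]{BKP} with $k=0$.

\begin{theorem}\label{thm:Mertens}
For $n\geq1$, the numbers
$$
H_{a,M}(n)+\sum_{\substack{dd'=n\\ 0<d\leq d'}}\epsilon_{a,M}(d+d')\,d,
$$
in which a term with $d=d'$ is halved, are the coefficients of a quasimodular form of weight $2$ on $\Gamma_0(4M^2)\cap\Gamma_1(M)$.
\end{theorem}

For $0<u\leq1$, set $\phi(u):=u^{\delta}(\log\frac2u)^{-3/2}$. This function is increasing, and
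\begin{equation}\label{eqn:phi}
u\ll\phi(u)\ll1,\qquad\phi(tu)\ll t\phi(u)\quad(1\leq t\leq1/u).
\end{equation}
The next statement is part of \cite[Theorem 1(v)]{Ford}.

\begin{theorem}\label{thm:Ford}
Suppose that $x>10^5$, $100\leq y\leq\sqrt x$, and $2y\leq y^{1+u}\leq y^2$. Then the number of $n\leq x$ with a divisor in $(y,y^{1+u}]$ is $\asymp x\phi(u)$.
\end{theorem}

We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. Two standard estimates (see \cite[Chapter 0]{HT}) are
\begin{equation}\label{eqn:sieve}
\#\{n\leq x:P^-(n)>z\}\ll\frac{x}{\log z}\qquad(2\leq z\leq x)
\end{equation}
and, uniformly for multiplicative functions $f$ with $0\leq f\leq1$,
\begin{equation}\label{eqn:HT}
\sum_{n\leq x}f(n)\ll\frac{x}{\log x}\sum_{n\leq x}\frac{f(n)}n\qquad(x\geq2).
\end{equation}
We freely use Chebotarev's theorem for a fixed number field, including the form $\sum_{p\leq x,\,p\in\cQ}1/p=\alpha\log\log x+O(1)$ for a union $\cQ$ of Frobenius classes of density $\alpha$.

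Call a divisor $d$ of $w$ \emph{$C$-isolated} if $w$ has no other divisor in $[d/C,Cd]$, and let $I_C(w)$ be the number of such divisors. The following estimate is essentially due to Ford (see the proof of \cite[Corollary 8]{Ford} for $C=2$ and $Q=1$). We include a proof of the form that we need, adapted from the cycle lemma argument of \cite[Section 2]{Ford2}.

\begin{lemma}\label{lem:isolated}
For fixed $C\geq2$ and $Q\in\N$, and for large $x$, we have
$$
\sum_{\substack{w\leq x\\ (w,Q)=1}}\frac{I_C(w)}{w}\gg\frac{(\log x)^{2-\delta}}{(\log\log x)^{3/2}}.
$$
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be independent Poisson variables of mean $1$, and put $S_j:=\xi_1+\cdots+\xi_j-j$. Let $\mathcal E$ be the event that $S_1,\ldots,S_k\leq0$ and $S_k=0$. Every vector $(\xi_1,\ldots,\xi_k)$ with $S_k=0$ has a cyclic shift in $\mathcal E$, so $\PP(\mathcal E)\geq\PP(S_k=0)/k\gg k^{-3/2}$.

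A sequence of integers with sum $s+1\geq1$ has at most $s+1$ cyclic shifts whose partial sums are all positive. Indeed, the partial sums of the periodically extended sequence increase strictly from one such starting point to the next, and they gain $s+1$ in a period. We apply this to $r+1$ steps of the walk $\pm S_j$, prescribe the first step to be $1$, and use $\max_s\PP(S_{r+1}=s)\ll(r+1)^{-1/2}$. For either sign and all $r,s\geq0$, this gives
\begin{equation}\label{eqn:ballot}
\PP(\pm S_1,\ldots,\pm S_r\geq0,\ \pm S_r=s)\ll(s+1)(r+1)^{-3/2}.
\end{equation}
Applying \eqref{eqn:ballot} to the first $j$ steps, and to the last $k-j$ steps in reverse order, we get
$$
\EE\Big(\mathbf 1_{\mathcal E}\sum_{j\leq k}2^{S_j}\Big)\ll\sum_{j\leq k}\sum_{s\geq0}\frac{2^{-s}(s+1)^2}{(j+1)^{3/2}(k-j+1)^{3/2}}\ll k^{-3/2}.
$$
On $\mathcal E$ we have $\xi_j\leq j$ and $\xi_j\leq1-S_{j-1}$. For $j>k/2$, the latter bound and \eqref{eqn:ballot} yield
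$$
\EE(\mathbf 1_{\mathcal E}\,\xi_j)\ll k^{-3/2}\sum_{s\geq0}(s+1)^2\,\PP(S_k-S_{j-1}=s)\ll k^{-3/2}(k-j+1).
$$
Hence $\EE(\mathbf 1_{\mathcal E}\sum_{j\leq k}2^{j-k}\xi_j)\ll k^{-3/2}$. By Markov's inequality, there is an absolute constant $L$ such that the set $\mathcal B$ of vectors in $\mathcal E$ with $\sum_j2^{S_j}\leq L$ and $\sum_j2^j\xi_j\leq L2^k$ has probability $\gg k^{-3/2}$. In other words,
\begin{equation}\label{eqn:B}
\sum_{\xi\in\mathcal B}\frac1{\xi_1!\cdots\xi_k!}\gg\frac{e^k}{k^{3/2}}.
\end{equation}

Let $j_0$ be large in terms of $C$ and $Q$, and let $k$ be maximal with $L2^{j_0+k}\leq\log x$. Let $D_j$ be the set of primes with $2^{j_0+j-1}<\log p\leq2^{j_0+j}$, so that $\mu_j:=\sum_{p\in D_j}1/p=\log2+O(2^{-j_0-j})$. Given $\xi\in\mathcal B$, choose primes $p_1,\ldots,p_k$ independently: the first $\xi_1$ from $D_1$, the next $\xi_2$ from $D_2$, and so on, where $p\in D_j$ has probability $1/(p\mu_j)$. Their product $w$ is at most $x$ and is coprime to $Q$.

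Fix $Y\subseteq\{1,\ldots,k\}$. There are $2^{i-1}$ subsets $Z$ for which $i$ is the largest element of the symmetric difference of $Y$ and $Z$. If $p_i$ is drawn from $D_j$, then conditioning on the other primes shows that the products over $Y$ and $Z$ are within a factor $C$ with probability $O_C(2^{-j_0-j})$. The probability that this happens for some $Z\neq Y$ is thus $\ll_C2^{-j_0}\sum_j2^{S_j}$, and so it is at most $\frac12$. It follows that $\EE(I_C(w))\geq2^{k-1}$.

Each $w$ determines $\xi$ and arises from at most $\prod_j\xi_j!$ tuples. Moreover $\prod_j\mu_j^{\xi_j}\gg(\log2)^k$, because $\xi_j\leq j$. By \eqref{eqn:B}, the sum in the lemma is therefore $\gg(2e\log2)^kk^{-3/2}$. This is the claim, as $2^k\asymp\log x$ and $2e\log2=2^{2-\delta}$.
\end{proof}

\section{Mixed mock modular forms modulo $m$ and nearly square factorizations}\label{sec:mod}

Fix a series of Appell type and a modulus $m$; implied constants may depend on them. All of our bounds are much larger than $\sqrt X$, so we may assume that \eqref{eqn:Appell} holds for every $n$. We measure how far $n$ is from having a divisor at $\sqrt n$ by
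$$
\gap(n):=\min\{d'/d:\ dd'=n,\ 0<d\leq d'\}.
$$

\subsection{}
We first record the part of $c(n)$ that is governed by Frobenius classes. By newform theory and the standard basis of Eisenstein series, there is a finite expansion
$$
b(n)=\sum_i\gamma_i\,n^{j_i}\lambda_i(n/t_i),
$$
with $t_i\in\N$ and $\lambda_i(x):=0$ for $x\notin\N$. Each $\lambda_i$ is the multiplicative coefficient sequence of a newform or of an Eisenstein series, where $\sigma(n):=\sum_{d\mid n}d$ is allowed. Applying a $\overline\Q$-linear projection $\C\to\overline\Q$, we may take the $\gamma_i$ algebraic. Multiplying $c$, $b$, $\kappa$, and $m$ by the same positive integer changes neither the hypotheses nor the conclusions of Theorem \ref{thm:main}. We may hence assume that all $\gamma_i$ and $\lambda_i(n)$ lie in the ring of integers $\mathcal O$ of a number field. Put $A:=\mathcal O/m\mathcal O$.

Let $N_0$ be a period of $\kappa$ modulo $m$ in both variables. Let $\mathcal A$ be the monoid ring over $A$ of the multiplicative monoid $(\Z/N_0\Z)^2$, with basis elements $[u,v]$. We regard $\kappa$ as an $A$-linear map $\mathcal A\to A$. The functions
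$$
(n,t_i),\qquad\beta_i(n):=n^{j_i}\lambda_i\left(\frac{n}{(n,t_i)}\right)\in A,\qquad\Delta(n):=\sum_{dd'=n}[d,d']\in\mathcal A
$$
are multiplicative, if the divisors of $t_i$ are composed by least common multiples. Together they form a multiplicative function $\Theta:\N\to R$, where the finite commutative monoid $R$ is the product of their targets. For $\varrho=((e_i,\beta_i)_i,\Delta)\in R$, we write $\Delta_\varrho:=\Delta$ and $b_\varrho:=\sum_{i:\,e_i=t_i}\gamma_i\beta_i$. Then $b(n)=b_{\Theta(n)}$ in $A$.

At each prime of $\mathcal O$ dividing $m$, the $\lambda_i(p)$ are traces of Frobenius in an odd two-dimensional Galois representation \cite{Deligne,DS}. Consequently there are a finite Galois extension $K/\Q$ containing the $mN_0$th roots of unity, and an even integer $N$ divisible by $mN_0$, by the $t_i$, and by the primes ramified in $K$, with the following two properties. For primes $p\nmid N$, the value $\Theta(p)$ depends only on the Frobenius class of $p$ in $K$. If this is the class of complex conjugation, in which case we call $p$ a \emph{Serre prime}, then $\beta_i(p)=0$ for all $i$.

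For $\varrho\in R$ and squarefree $n_1>1$ coprime to $N$, define
$$
\Phi(\varrho,n_1):=b_{\varrho\Theta(n_1)}+\kappa\Bigg(\Delta_\varrho\sum_{\substack{uv=n_1\\ u<v}}[u,v]\Bigg)\in A,
$$
and set
$$
\cS:=\{n_0\in\N:\ \Phi(\Theta(n_0),n_1)\neq0\text{ for some such }n_1\}.
$$

\begin{lemma}\label{lem:separate}
\leavevmode
\begin{enumerate}
\item If $n_1$ is squarefree and coprime to $Nn_0$, and if $\gap(n_1)>n_0$, then $c(n_0n_1)=\Phi(\Theta(n_0),n_1)$ in $A$.
\item If $p\,\|\,n_0$ for a Serre prime $p$, then $n_0\notin\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The factorizations of $n_0n_1$ are the pairs $(eu,e'v)$ with $ee'=n_0$ and $uv=n_1$. Since $\gap(n_1)>n_0$, we have $eu<e'v$ if and only if $u<v$. Now use \eqref{eqn:Appell}.

(2) All $\beta_i$-components of $\Theta(n_0)\Theta(n_1)$ vanish, so the first term of $\Phi$ is zero. Since $p\equiv-1\pmod{N_0}$, the element $\Delta(n_0)$ is a multiple of $\Delta(p)=[1,-1]+[-1,1]$. The map $\kappa$ kills all such multiples, because $\kappa(u,-v)+\kappa(-u,v)=0$.
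\end{proof}

Membership in $\cS$ depends only on $\Theta$, so the method of Serre \cite{Serre} and Odoni \cite{Odoni} describes this set. For a set $\cQ$ of primes, let $\omega_\cQ(n)$ be the number of $p\in\cQ$ with $p\,\|\,n$.

\begin{lemma}\label{lem:S}
Suppose that $\cS\neq\emptyset$. There are finitely many pairs $(\cQ_i,h_i)$, where $\cQ_i$ is a union of Frobenius classes of primes $p\nmid N$ of rational density $\alpha_i>0$ and $h_i\geq0$ is an integer, such that the following hold.
\begin{enumerate}
\item Every $n\in\cS$ satisfies $\omega_{\cQ_i}(n)=h_i$ for some $i$.
\item With $\alpha:=\min_i\alpha_i$ and $h:=\max\{h_i:\alpha_i=\alpha\}$, we have
$$
\sum_{n\in\cS,\ n\leq x}\frac1n\asymp(\log x)^{1-\alpha}(\log\log x)^h.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is finite, there is a $T\geq1$ with $\varrho^{2T}=\varrho^T$ for all $\varrho\in R$. To $n\in\cS$ we attach the union $\cQ$ of those Frobenius classes $\mathcal C$ with $\omega_{\mathcal C}(n)<T$, together with the integer $\omega_\cQ(n)$. Only finitely many pairs $(\cQ_i,h_i)$ arise, and each $\cQ_i$ contains the Serre primes by Lemma \ref{lem:separate} (2). This proves (1). The upper bound in (2) follows, since the $i$th pair contributes $\ll(\log\log x)^{h_i}\prod_{p\leq x,\,p\notin\cQ_i}(1+\frac1p)$.

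For the lower bound, fix an $n\in\cS$ whose pair $(\cQ,h)$ has density $\alpha$. Write $n=n^*p_1\cdots p_h$, where the $p_j$ are the primes of $\cQ$ that exactly divide $n$. In every class outside $\cQ$, reserve $T$ primes not dividing $n$. Let $w\leq\sqrt x$ be squarefree and composed of unreserved primes $p\nmid Nn$ outside $\cQ$. Multiplying $w$ by suitable reserved primes gives a squarefree $w'\ll w$ with $T\mid\omega_{\mathcal C}(w')$ for all $\mathcal C$. By the choice of $T$, we have $\Theta(n^*w')=\Theta(n^*)$. Hence $n^*w'P_1\cdots P_h\in\cS$ whenever the $P_j\nmid n^*$ are distinct primes in the classes of the $p_j$.

Each integer arises $O(1)$ times in this way. The sum of $1/(P_1\cdots P_h)$ over $P_j\leq x^{1/(4h+4)}$ is $\gg(\log\log x)^h$. Finally,
$$
\sum_w\frac1w\gg\sum_{\substack{k\leq\sqrt x\\ k\text{ squarefree}}}\frac1k\prod_{\substack{p\leq x\\ p\in\cQ}}\left(1+\frac1p\right)^{-1}\gg(\log x)^{1-\alpha},
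$$
which completes the proof.
\end{proof}

If $\cS=\emptyset$, then we take no pairs and put $\alpha:=1$ and $h:=0$.

\subsection{}
We next count the integers without small prime factors that violate the gap condition in Lemma \ref{lem:separate} (1). For divisors in an interval $(y,2y]$, this problem was solved by Ford \cite{Ford3}. We need longer intervals, and we obtain the required bound from Theorem \ref{thm:Ford} by exchanging the largest prime factor.

\begin{lemma}\label{lem:rough}
Uniformly for $2\leq z\leq Y$ and $t\geq1$, we have
$$
\#\left\{n\leq Y:\ P^-(n)>z,\ \gap(n)\leq z^t\right\}\ll\frac{tY}{\log z}\,\phi\left(\frac{\log z}{\log Y}\right).
$$
\end{lemma}

\begin{proof}
Put $u:=\log z/\log Y$ and $W:=z^t$. If $tu\geq\frac1{100}$, then the claim follows from \eqref{eqn:sieve} and \eqref{eqn:phi}. Assume therefore that $W\leq Y^{1/100}$. The integers $n\leq\sqrt Y$ are negligible. It is thus enough to show, for $\sqrt Y\leq V\leq Y$, that the number $G$ of our integers in $(V/2,V]$ is $\ll tV\phi(u)/\log z$.

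Write each of them as $n=kP$ with $P=P^+(n)$, and let $\mathcal K$ be the set of $k$ that occur. For $k\in\mathcal K$ we have $P^-(k)>z$, $V/k>z$, and $V/k\geq P^+(k)$. Moreover $G\leq\sum_{k\in\mathcal K}\pi(V/k)$.

Consider now the integers $n'=ekP'\in(Vz,2Vz]$ with $k\in\mathcal K$, $1\leq e\leq z$, and $P'$ prime. Since $P'>V/k$, the integer $n'$ determines $e$, $k$, and $P'$. By Chebyshev's bounds and $z<V/k$, their number is
$$
\gg\sum_{k\in\mathcal K}\sum_{e\leq z}\frac{Vz}{ek\log(V/k)}\gg Gz\log z.
$$
Take a factorization of $kP$ with ratio at most $W$ and replace $P$ by $eP'$. As $1<eP'/P\leq4z$, this shows that $\gap(n')\leq4zW\leq W^4$. Hence $n'$ has a divisor in $(\sqrt{Vz}/W^2,\sqrt{2Vz}]$. By Theorem \ref{thm:Ford} and \eqref{eqn:phi}, there are $\ll tVz\phi(u)$ such integers. Comparing the two bounds gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Theorem \ref{thm:class}, and Theorem \ref{thm:KH}}\label{sec:proofs}

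We first prove the general theorem, with $\alpha$ and $h$ as in Lemma \ref{lem:S}, and then specialize to class numbers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the upper bounds.} Set $z_j:=2^{2^j}$, and let $J$ be minimal with $z_J\geq X$, so that $2^J\asymp\log X$. With $\theta_j:=(j+1)^h2^{-\alpha j}$, we claim that
\begin{equation}\label{eqn:upper}
\cN(X)\ll X\sum_{j=0}^J\theta_j\,\phi\left(2^{j-J}\right).
\end{equation}

Let $n\leq X$ satisfy $m\nmid c(n)$. Let $s$ be the product of the prime powers $p^\nu\,\|\,n$ with $p\mid N$ or $\nu\geq2$. The sum of $s^{-3/4}$ over all possible $s$ converges. In particular only $O(X^{7/8})$ integers $n$ have $s>\sqrt X$, and we discard them. Let $w_j$ be the product of the primes $p\leq z_j$ dividing $n/s$. Then $w_0=1$, because $N$ is even, and $sw_J=n$. There is hence a least $j\in\{0,\ldots,J\}$ with
$$
\gap\left(\frac n{sw_j}\right)\leq sw_j.
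$$
If $j\geq1$, then the minimality of $j$ and Lemma \ref{lem:separate} (1) show that $sw_{j-1}\in\cS$.

We detect this condition with a weight. Let $\Omega_0$ be the indicator function of $\{1\}$. For $j\geq1$, let $\Omega_j$ be supported on the squarefree $w$ with $P^+(w)\leq z_j$, where it is given by
$$
\Omega_j(w):=\sum_i j^{\,h_i-\#\{p\mid w:\ p\in\cQ_i,\ p\leq z_{j-1}\}}.
$$
By Lemma \ref{lem:S} (1), we have $\Omega_j(w_j)\geq1$ for the index $j$ attached to $n$. Since $p^{1/\log z_j}=1+O(\log p/\log z_j)$ for $p\leq z_j$, taking Euler products gives
\begin{equation}\label{eqn:Euler}
\sum_w\frac{\Omega_j(w)}{w^{1-1/\log z_j}}\ll2^j\theta_j.
\end{equation}
Indeed, for $j\geq1$ the $i$th summand of $\Omega_j$ contributes $\ll j^{h_i}(\log z_j)^{1-\alpha_i+\alpha_i/j}\ll j^{h_i}2^{(1-\alpha_i)j}$.

Now fix $j$ and $s$, and write $n=swr$ with $w=w_j$. By \eqref{eqn:HT}, \eqref{eqn:Euler}, and \eqref{eqn:phi}, the number of $n$ with $r=1$ is at most
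$$
\sum_{w\leq X/s}\Omega_j(w)\ll\frac{X}{s\log X}\,2^j\theta_j\ll\frac Xs\,\theta_j\,\phi\left(2^{j-J}\right).
$$
If $r>1$, then $z_j<P^-(r)\leq r\leq Y:=X/(sw)$ and $\gap(r)\leq z_j^t$, where $t:=1+\log(sw)/\log z_j$. Moreover,
$$
\phi\left(\frac{\log z_j}{\log Y}\right)\ll t\,\phi\left(2^{j-J}\right).
$$
This follows from \eqref{eqn:phi}, because $\log Y\asymp2^J$ if $sw\leq\sqrt X$, and $t\gg2^{J-j}$ otherwise. By Lemma \ref{lem:rough}, each $w$ therefore admits $\ll t^2Y2^{-j}\phi(2^{j-J})$ values $r>1$. We use $t^2\ll s^{1/4}w^{1/\log z_j}$ and sum over $w$ with \eqref{eqn:Euler}, obtaining $\ll Xs^{-3/4}\theta_j\phi(2^{j-J})$. Summation over $s$ and $j$ proves \eqref{eqn:upper}.

We have $\phi(2^{-i})\asymp2^{-\delta i}(i+1)^{-3/2}$. If $\alpha\leq\delta$, then the $j$th term in \eqref{eqn:upper} is $\ll\theta_J(J-j+1)^{-3/2}$. If $\alpha>\delta$, then it is $\ll\phi(2^{-J})(j+1)^{h+3/2}2^{-(\alpha-\delta)j}$. Thus
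\begin{equation}\label{eqn:upper2}
\cN(X)\ll
\begin{cases}
X(\log\log X)^h(\log X)^{-\alpha}&\text{if }\alpha\leq\delta,\\
\cM(X)&\text{if }\alpha>\delta.
\end{cases}
\end{equation}
Since $\alpha>0$, this proves the first assertion of the theorem.

Next fix a Serre prime $p$. We repeat the argument for the $n$ with $p\,\|\,n$, now including $p$ in $s$. By Lemma \ref{lem:separate} (2), we never have $sw_{j-1}\in\cS$. Only $j=0$ occurs, and so
\begin{equation}\label{eqn:upperp}
\#\{n\leq X:\ p\,\|\,n,\ m\nmid c(n)\}\ll_pX\phi\left(2^{-J}\right)\ll\cM(X).
\end{equation}

\medskip
\emph{Step 2: integers with no divisor near $\sqrt n$.} Suppose that $\cS\neq\emptyset$. For each of the finitely many $\varrho\in\Theta(\cS)$, choose $n_1=p_1\cdots p_r$ with $\Phi(\varrho,n_1)\neq0$, and put $x_i:=\log p_i/\log n_1$. The $x_i$ are positive and distinct, they sum to $1$, and no sum $\pm x_1\pm\cdots\pm x_r$ vanishes.

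Let $\varepsilon>0$ be small and fixed, and let $n_0\leq X^\varepsilon$ satisfy $\Theta(n_0)=\varrho$. Choose primes $P_i$ in the Frobenius classes of the $p_i$ with
$$
X^{x_i-\varepsilon}<P_i\leq X^{x_i}\quad(i<r),\qquad\frac X2<n:=n_0P_1\cdots P_r\leq X.
$$
By Chebotarev's theorem, there are $\gg X/(n_0\log X)$ choices. For all $i\leq r$ we have $\log P_i/\log X=x_i+O(r\varepsilon)$. If $\varepsilon$ is small enough, then the $P_i$ lie in disjoint ranges above $X^\varepsilon$, so that $n$ determines $n_0$ and the $P_i$. Moreover $\gap(P_1\cdots P_r)>X^\varepsilon$, and complementary subproducts of the $P_i$ are ordered in the same way as those of the $p_i$. Lemma \ref{lem:separate} (1) then gives
$$
c(n)=\Phi(\varrho,P_1\cdots P_r)=\Phi(\varrho,n_1)\neq0\quad\text{in }A.
$$
We sum over $n_0$ and $\varrho$. By Lemma \ref{lem:S} (2),
\begin{equation}\label{eqn:lower1}
\cN(X)\gg\frac X{\log X}\sum_{n_0\in\cS,\ n_0\leq X^\varepsilon}\frac1{n_0}\gg\frac{X(\log\log X)^h}{(\log X)^\alpha}.
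\end{equation}

\medskip
\emph{Step 3: integers with an isolated divisor near $\sqrt n$.} Assume now that $\kappa$ is not symmetric modulo $m$, and fix a Serre prime $p$. Implied constants in this step may depend on $p$. By the Chinese remainder theorem, there are $u_0,v_0\in\N$ with $\kappa(u_0,v_0)\not\equiv\kappa(v_0,u_0)\pmod m$ such that $p$ exactly divides $n_0:=u_0v_0$. Put $C:=2n_0$, $\eta:=1/(4n_0)$, and $y:=\sqrt X/2$.

Let $w\leq X^{1/10}$ be coprime to $Nn_0$, and let $d$ be a $C$-isolated divisor of $w$. Fix two Frobenius classes whose primes $P_1$ and $P_2$, respectively, satisfy $dP_1\equiv(w/d)P_2\equiv1\pmod{N_0}$. For $P_1\neq P_2$ in these classes, set
$$
u:=u_0dP_1,\qquad v:=v_0\frac wdP_2,\qquad n:=uv.
$$
We consider two families of such $n$. In both we require that $1+\eta<u/y\leq1+2\eta$. In the first we require that $1<v/y\leq1+\eta$, and in the second that $1+2\eta<v/y\leq1+3\eta$. Each family arises from $\gg X/(w\log^2X)$ pairs $(P_1,P_2)$. Its members satisfy $n\leq X$, $p\,\|\,n$, and $P_1,P_2\gg X^{2/5}$.

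We compare the values of $c(n)$ modulo $m$ on the two families. The term $b(n)$ is the same throughout, because $\Theta(n)$ is. In a factorization of $n$ in which one factor is divisible by $P_1P_2$, that factor is the larger one. The other factorizations are $\{kP_1,(n_0w/k)P_2\}$ with $k\mid n_0w$, and the ratio of their two factors is
$$
\left(\frac{k}{u_0d}\right)^2\frac uv.
$$
Write $k=ed_1$ with $e\mid n_0$ and $d_1\mid w$. If $d_1\neq d$, then $k$ and $u_0d$ differ by a factor of at least $C/n_0=2$. If $d_1=d$ and $e\neq u_0$, then they differ by a factor of at least $1+1/n_0$. On the other hand, $u$ and $v$ differ by a factor less than $1+1/n_0$. So in every factorization other than $\{u,v\}$, the order of the factors is the same throughout both families, as are their residues modulo $N_0$.

The factorization $\{u,v\}$ contributes $\kappa(v_0,u_0)$ modulo $m$ in the first family and $\kappa(u_0,v_0)$ in the second. Thus $c(n)$ is constant modulo $m$ on each family, and the two constants differ. At least one of them is nonzero.

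Each $n$ determines $w$ and $\{P_1,P_2\}$, and $P_1$ then determines $d$ because $d$ is isolated. Hence no $n$ is counted more than twice, and Lemma \ref{lem:isolated} gives
\begin{equation}\label{eqn:lower2}
\#\{n\leq X:\ p\,\|\,n,\ m\nmid c(n)\}\gg\frac X{\log^2X}\sum_{\substack{w\leq X^{1/10}\\ (w,Nn_0)=1}}\frac{I_C(w)}w\gg\cM(X).
\end{equation}

Statement (1) now follows from \eqref{eqn:upperp} and \eqref{eqn:lower2}. Combining \eqref{eqn:upper2}, \eqref{eqn:lower1}, and \eqref{eqn:lower2}, we obtain statement (2) in the precise form
\begin{equation}\label{eqn:precise}
\cN(X)\asymp
\begin{cases}
X(\log\log X)^h(\log X)^{-\alpha}&\text{if }\alpha\leq\delta,\\
\cM(X)&\text{if }\alpha>\delta.
\end{cases}
\end{equation}
\end{proof}

\subsection{General $M$}
For the class number sums, it remains only to read off the kernel.

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:Mertens}, the integers $12H_{a,M}(n)$ satisfy \eqref{eqn:Appell} for all nonsquare $n$, with
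$$
\kappa(u,v)=-12\,\epsilon_{a,M}(u+v)\,u.
$$
We have $\kappa(-u,-v)=-\kappa(u,v)$, because $\epsilon_{a,M}$ is even. Choose $u$ and $v$ with $u+v=a$ and $v-u\in\{1,2\}$. Then $\kappa(u,v)-\kappa(v,u)=12\epsilon_{a,M}(a)(v-u)$ divides $48$, so it is not divisible by $m$. Hence Theorem \ref{thm:main} applies.
\end{proof}

\subsection{$M=1$}
In this case the set $\cS$ can be written down explicitly.

\begin{proof}[Proof of Theorem \ref{thm:KH}]
By \eqref{eqn:KH}, the numbers $H_{0,1}(n)$ satisfy \eqref{eqn:Appell} for nonsquare $n$, with $b=0$ and $\kappa(u,v)=2v$. This kernel is not symmetric modulo $m$, since $m\geq3$. We have
$$
\Phi(\Theta(n_0),n_1)=2\sigma(n_0)\sum_{\substack{uv=n_1\\ u<v}}v,
$$
and the sum is a unit modulo $m$ if $n_1$ is a prime not dividing $N$. Therefore $\cS=\{n:m\nmid2\sigma(n)\}$. This is the union, over the prime powers $r^e\,\|\,m$, of the sets $\cS_r:=\{n:r^e\nmid2\sigma(n)\}$.

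An element of $\cS_r$ is exactly divisible by at most $e-1$ primes $p\equiv-1\pmod r$. Conversely, let $r$ be odd. Then $\cS_r$ contains every squarefree $n$ which has exactly $e-1$ prime factors $p\equiv-1\pmod r$, none of them congruent to $-1$ modulo $r^2$. As in the proof of Lemma \ref{lem:S}, it follows that
$$
\sum_{n\in\cS_r,\ n\leq x}\frac1n\ll(\log x)^{1-\frac1{r-1}}(\log\log x)^{e-1},
$$
with a matching lower bound for odd $r$. Comparing with Lemma \ref{lem:S} (2), we find that $\alpha=\frac1{\ell-1}$, and that $h=\nu-1$ if $\ell$ is odd. Since $\frac1{12}<\delta<\frac1{10}$, the theorem follows from \eqref{eqn:precise}.
\end{proof}

A modular form of integral weight vanishes modulo $m$ on entire arithmetic progressions. The Kronecker--Hurwitz sum vanishes almost everywhere without doing so.

\begin{corollary}
Let $\ell\geq5$ be prime. Every arithmetic progression contains $\gg\cM(X)$ integers $n\leq X$ with $\ell\nmid H_{0,1}(n)$.
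\end{corollary}

\begin{proof}
Passing to a subprogression, we may assume that it is $n\equiv B\pmod D$ with $\ell\mid D$. The restriction of $\sum_{n\geq1}H_{0,1}(n)q^n$ to this progression is of Appell type. Its kernel is $2v$ if $uv\equiv B\pmod D$, and $0$ otherwise. As $\ell\geq5$, there is a $u$ coprime to $D$ with $u^2\not\equiv B\pmod\ell$. Choose $v$ with $uv\equiv B\pmod D$. Then $u\not\equiv v\pmod\ell$, so the kernel is not symmetric modulo $\ell$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
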